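\documentclass[twoside,reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pM}{{\partial M}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rg}{\mathcal{R}^{gl}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tV}{\widetilde{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Lorentzian Boundary Determination from Disjoint Data]{An elementary proof of boundary determination for Lorentzian Calder\'on problems with data on disjoint sets}
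\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yi and Zhang studied the Dirichlet-to-Neumann map of a magnetic wave operator on an admissible Lorentzian manifold, with sources and measurements on disjoint open subsets of the boundary. They showed that, where the two sets are joined by gliding rays, this map determines the conformal class of the boundary metric, the lens relation up to time orientation, and the tangential magnetic potential. We give an elementary proof of this theorem, and of their two companion theorems on the conformal factor and the jet of the metric. Leading-order Gaussian beams and the energy estimate take the place of Fourier integral operators and propagation of singularities. We also show that the data determine the time orientation along the recoverable directions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a time-oriented Lorentzian manifold of dimension $n\ge3$ and signature $(-,+,\dots,+)$, with timelike boundary and outward unit normal $\nu$. For a smooth real 1-form $A$ and a smooth function $q$, put
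\[
\Box_{g,A,q}=|\det g|^{-1/2}(\partial_j-iA_j)\,|\det g|^{1/2}g^{jk}(\partial_k-iA_k)+q .
\]
Fix disjoint open sets $U,V\subset\pM$. Given $f\in C_c^\infty(U)$, let $u$ solve
\begin{equation}\label{eq:wave}
\Box_{g,A,q}u=0\ \text{ in }M,\qquad u|_{\pM}=f,\qquad u=0\ \text{ in the far past}.
\end{equation}
The \emph{restricted Dirichlet-to-Neumann map} (DN map) is
\[
\Lambda^{U,V}_{g,A,q}f=\partial_\nu u|_V .
\]
The usual magnetic term is absent because $u$ vanishes on $V$. The question is what this map says about $g$ and $A$ at the boundary.

Boundary determination from the geometry of geodesics is classical for Riemannian metrics, see for example \cite{LSU}. For Lorentzian metrics, Stefanov \cite{St} proved that the lens relation near a strictly convex lightlike direction determines the jet of the metric up to gauge. For the Lorentzian Calder\'on problem in the interior, see the uniqueness results \cite{AFO,ORS} and the counterexamples \cite{OS}. For time-independent coefficients, data on disjoint sets are treated in \cite{LO,KKLO}.

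When sources and measurements overlap, Stefanov and Yang \cite{SY} recover the boundary jets of $g$, $A$ and $q$, up to gauge, from the pseudodifferential part of the DN map. That part is lost when $U\cap V=\emptyset$. Yi and Zhang \cite{YZ} showed that boundary determination is still possible, by using rays that reflect many times and stay close to the boundary. Their proof, the only one we know of, computes the principal symbol of the DN map as a Fourier integral operator and uses the propagation of singularities along gliding rays. The purpose of this paper is to prove their theorems without either tool.

\subsection*{Main results}
The two definitions and three theorems below are those of \cite{YZ}.

\begin{defn}
A smooth connected Lorentzian manifold $(M,g)$ with nonempty boundary is \emph{admissible} if
\begin{enumerate}
\item there is a smooth proper surjection $\tau:M\to\mR$ with $d\tau$ timelike;
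\item the metric $\bar g$ induced on $\pM$ is Lorentzian;
\item $II(v,v)=g(\nabla_v\nu,v)>0$ for every lightlike $v\in T\pM$.
\end{enumerate}
\end{defn}

Write $\cH$, $\cG$ and $\cE$ for the sets of timelike (hyperbolic), lightlike (glancing) and spacelike (elliptic) covectors in $T^*\pM\setminus0$. The \emph{gliding rays} are the null geodesics of $(\pM,\bar g)$, lifted to $\cG$. Each $\rho\in\cH$ is the tangential part of the initial covector of exactly one null bicharacteristic that enters $M$ on the future side. If this curve returns to $\pM$, the tangential part of its final covector is denoted by $L\rho$. The map $L$ is the \emph{lens relation}.

\begin{defn}
A covector in $\cG$ is a \emph{recoverable direction} if it lies over $U$ and its gliding ray meets $V$ in the future, or if it lies over $V$ and its gliding ray meets $U$ in the past. For $n>3$, a point is \emph{recoverable} if some recoverable direction lies over it. For $n=3$, both lightlike lines over the point are required to be recoverable. The \emph{recoverable sets} $\tU\subset U$ and $\tV\subset V$ consist of the recoverable points.
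\end{defn}

The main theorem needs no prior information on $U$ or $V$.

\begin{thm}\label{thm:reconstruction}
Let $(M,g)$ be admissible of dimension $n\ge3$, and let $U,V\subset\pM$ be open and disjoint. The following can be reconstructed from $\Lambda^{U,V}_{g,A,q}$:
\begin{enumerate}
\item the sets $\tU$ and $\tV$;
\item the conformal class of $\bar g$ on $\tU\cup\tV$;
\item the lens relation up to time orientation, that is, one of the maps $L$ and $L^{-1}$, on the timelike part of a conic neighborhood of any recoverable direction;
\item the 1-form $A|_{T\pM}$ on $\tU\cup\tV$.
\end{enumerate}
\end{thm}

The ambiguity in (3) can in fact be removed. We prove this in Proposition \ref{prop:orientation}, which is not used elsewhere. The second theorem compares two metrics with the same data.

\begin{thm}\label{thm:determination}
Let $g_1,g_2$ be admissible metrics on $M$, with $n,U,V$ as above, and suppose that $\Lambda^{U,V}_{g_1,A_1,q_1}=\Lambda^{U,V}_{g_2,A_2,q_2}$. Then the recoverable sets agree, and $\bar g_1=e^{\varphi_0}\bar g_2$ on $\tU\cup\tV$ with $\varphi_0$ locally constant. If a forward gliding ray or broken bicharacteristic joins a component $W_1$ of $\tU$ to a component $W_2$ of $\tV$, then for some constant $c$,
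\[
\varphi_0|_{W_1}=\frac{c}{n-2},\qquad \varphi_0|_{W_2}=\frac cn .
\]
Moreover, there are an extension $\varphi\in C^\infty(M)$ of $\varphi_0$ and a local diffeomorphism $\psi$ near $\pM$, fixing $\pM$ pointwise, such that $g_1$ and $e^\varphi\psi^*g_2$ have the same jets on $\tU\cup\tV$.
\end{thm}

For the third theorem, let $\tU_0\subset U$ and $\tV_0\subset V$ be the sets of initial and final points of the forward broken null geodesics that run from $U$ to $V$.

\begin{thm}\label{thm:apriori}
In the setting of Theorem \ref{thm:reconstruction}, suppose that $\bar g$ and the time orientation are known on one of the sets $\tU_0$, $\tV_0$. Then they can be reconstructed on the other from $\Lambda^{U,V}_{g,A,q}$.
\end{thm}

\subsection{Idea of the proof}
We apply the DN map $\Lambda$ to a wave packet $f$ of wavelength $h$, concentrated at one covector $\rho\in\cH$. The response is a train of packets $F_k$, one at each reflection $L^k\rho$ over $V$:
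\[
h\Lambda f\approx\sum_k e^{i\alpha_k}F_k,\qquad h\Lambda\overline f\approx\sum_k e^{i\alpha_k}\overline{F_k}.
\]
Here $\alpha_k$ is the integral of $A$ along the broken ray. We need these formulas only in $L^2$, so a beam with a quadratic phase and one transport equation is enough. Four observations then shorten the argument.
\begin{enumerate}
\item Glancing sources need no analysis. Elliptic packets give no signal, so the glancing covectors disappear when we take the interior of the set of covectors that give one.
\item The packets $F_k$ display the pairs $(\rho,L^k\rho)$, including the lengths of the covectors. If $\cR$ is the set of these pairs, then the pairs joined by a gliding ray form the set $\overline{\cR}\setminus\cR$.
\item The product of the two responses has phase $e^{2i\alpha_k}$. The factors caused by caustics and reflections cancel, so we neither compute a Maslov index nor count reflections.
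\item The norm of $F_k$ follows from Green's formula, with no transport of half-densities. It shows that $d\varphi_0$ annihilates a spanning set of null vectors, in every dimension at once.
\end{enumerate}

Much is borrowed. Gaussian beams and their reflections are classical \cite{Ra,KKL}, and were constructed on Lorentzian manifolds in \cite{HUZ,EUW}. Wave packets were used to read the lens relation from a DN map in \cite{BZ,SUV}, and to detect broken null geodesics in \cite{EUW}. For magnetic phases along broken rays, see \cite{Es}. It is well known that complex conjugation reverses the sign of $A$. From \cite{YZ} we keep the geometric plan: approximate gliding rays by broken ones, order the reflections by a local time function, differentiate the integral of $A$, and use the scaling of the amplitude to find the conformal factor. The causality argument for the jets is Stefanov's \cite{St}.

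No result of \cite{YZ} or \cite{St} is assumed. Apart from textbook calculus and Lorentzian geometry, the only result we quote is the solvability of \eqref{eq:wave}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the energy estimate and two lemmas on rays. Section \ref{sec:packets} computes the response to a wave packet. We recover the conformal class in Section \ref{sec:relation}, the lens relation in Section \ref{sec:lens}, and the 1-form in Section \ref{sec:form}. Section \ref{sec:factor} treats the conformal factor and the jet, and is needed only for Theorem \ref{thm:determination}. The three theorems are deduced in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We choose the sign of $\tau$ so that it increases to the future, and set
\[
M_T=\{\tau\le T\},\qquad \Sigma_T=M_T\cap\pM,\qquad P=\Box_{g,A,q},\qquad\Box_g=\Box_{g,0,0},\qquad\Lambda=\Lambda^{U,V}_{g,A,q}.
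\]
Norms in $L^2(\pM)$ use the volume density $dS$ of $\bar g$. Lengths of differentials use an auxiliary Riemannian metric. A function on $\pM$ is evaluated on a covector through its base point. In estimates, $c$ and $C$ denote positive constants.

\subsection{Energy estimate}
By \cite[Theorem 24.1.1]{Ho}, if $f\in C_c^\infty(\pM)$ vanishes for $\tau<T_0$, there is a unique $u\in C^\infty(M)$ with $Pu=0$, $u|_{\pM}=f$, and $u=0$ for $\tau<T_0$. This is the solution of \eqref{eq:wave}. We recall the standard estimate for its normal derivative, see \cite[Section 24.1]{Ho} and \cite{LLT}.

\begin{lem}\label{lem:energy}
Let $T_0<T$. For all $v\in C^\infty(M_T)$ vanishing for $\tau<T_0$,
\[
\|\partial_\nu v\|_{L^2(\Sigma_T)}\le C\bigl(\|Pv\|_{L^2(M_T)}+\|v\|_{H^1(\Sigma_T)}\bigr).
\]
\end{lem}

\begin{proof}
Since $\pM$ is timelike, there is a future-pointing timelike vector field $X$ with $g(X,\nu)<0$ on $\pM$. Consider the energy current
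\[
J=\Re(\overline{Xv}\,\nabla v)-\bigl(\tfrac12g(\nabla v,\nabla\overline v)+|v|^2\bigr)X,
\]
and put $\mathbf e=|dv|^2+|v|^2$. On the compact set $\tau^{-1}([T_0,T])$ we have $d\tau(J)\le-c\,\mathbf e$ and $|\dive J|\le C\mathbf e+|Pv|^2$. Hence $\dive(e^{-\lambda\tau}J)\ge-e^{-\lambda\tau}|Pv|^2$ for a large constant $\lambda$. Integrate over $M_T$. The outward flux through $\{\tau=T\}$ is nonpositive, and on $\Sigma_T$,
\[
-g(J,\nu)\ge c|\partial_\nu v|^2-C\bigl(|d(v|_{\pM})|^2+|v|^2\bigr).\qedhere
\]
\end{proof}

\subsection{Broken rays and gliding rays}
Let $p(\zeta)=\frac12g^{-1}(\zeta,\zeta)$ on $T^*M$. In boundary normal coordinates, $g=dr^2+g_r$, where $r\ge0$ and $g_r$ is a metric on $\pM$ with $g_0=\bar g$. Write $\zeta=\rho+\omega\,dr$ with $\rho\in T^*\pM$, and put $p_r(\rho)=\frac12g_r^{-1}(\rho,\rho)$. Along a null bicharacteristic, Hamilton's equations give $\omega=\dot r$ and
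\begin{equation}\label{eq:ham}
\dot\rho=H_{p_r}(\rho),\qquad\ddot r=-\partial_rp_r(\rho),\qquad\tfrac12\dot r^2+p_r(\rho)=0 .
\end{equation}
Strict null-convexity says that
\begin{equation}\label{eq:convex}
\partial_rp_r(\rho)|_{r=0}=II(\rho^\sharp,\rho^\sharp)>0\qquad\text{for }\rho\in\cG .
\end{equation}
A null geodesic coming from the interior therefore meets $\pM$ transversally. Indeed, $r=\dot r=0$ would give $\ddot r<0$, and so $r<0$ just before contact. It follows that $L$ is smooth and injective on an open subset of $\cH$.

For $\rho\in\cH$ put $|\rho|=(-2p_0(\rho))^{1/2}$. A \emph{broken ray}, or broken bicharacteristic, follows the flow of $H_p$ in the interior. At $r=0$ it keeps $\rho$, while $\dot r$ jumps from $-|\rho|$ to $|\rho|$. We call these covectors $\rho$ its \emph{reflections}, and the null geodesics between consecutive reflections its \emph{chords}. A \emph{gliding ray} is an integral curve of $H_{p_0}$ in $\cG$. This agrees with the gliding field $H_p+(H_p^2r/H_r^2p)H_r$ used in \cite{Ho,YZ}, whose second term just cancels the $\partial_\omega$ component of $H_p$.

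We use these parametrizations for future-pointing covectors. The ray of a past-pointing $\rho$ is defined as the negative of the ray of $-\rho$. Thus $\tau$ strictly increases along every ray, and $L(\lambda\rho)=\lambda L\rho$ for real $\lambda\ne0$.

The next two lemmas are known, see \cite[Lemma 24.3.5]{Ho} and \cite[Proposition 2.12]{HU}. We include the short proofs, in which all covectors may be taken future-pointing.

\begin{lem}\label{lem:glide}
Let $\rho(s)$ be a gliding ray on a compact interval $I\ni0$. Let $\rho_j\in\cH$ tend to $\rho(0)$. For large $j$, the broken ray $(\rho_j(s),r_j(s))$ that reflects at $\rho_j$ for $s=0$ is defined on $I$, with finitely many reflections. As $j\to\infty$, we have $\rho_j(\cdot)\to\rho(\cdot)$ in $C^1(I)$ and $r_j,\dot r_j\to0$ uniformly. The length of the longest subinterval of $I$ without reflections tends to $0$.
\end{lem}

\begin{proof}
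By \eqref{eq:convex}, we have $c\le\partial_rp_r\le C$ on $K\times[0,r_0]$, for some compact neighborhood $K$ of $\rho(I)$ and some $r_0>0$. We first argue for as long as the ray stays in this set. The function $E(s)=-p_0(\rho_j(s))$ is continuous across reflections. By \eqref{eq:ham} and the identity $H_{p_0}p_0=0$,
\[
E=\tfrac12\dot r_j^2+p_{r_j}-p_0\ge\tfrac12\dot r_j^2+cr_j,\qquad|\dot E|\le Cr_j\le C'E .
\]
Gronwall's inequality gives $E\asymp\epsilon_j^2$, where $\epsilon_j=|\rho_j|\to0$. Thus $r_j=O(\epsilon_j^2)$ and $\dot r_j=O(\epsilon_j)$, with $|\dot r_j|\asymp\epsilon_j$ at reflections. Between reflections, $-\ddot r_j\asymp1$. So consecutive reflections are at least $c\epsilon_j$ apart, and every interval of length $C\epsilon_j$ contains one.

Finally, $\dot\rho_j=H_{p_0}(\rho_j)+O(\epsilon_j^2)$, and Gronwall's inequality gives the $C^1$ convergence. In particular, for large $j$ the ray cannot leave $K\times[0,r_0]$, so these estimates hold on all of $I$.
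\end{proof}

\begin{lem}\label{lem:tame}
Every maximal broken or gliding ray meets all level sets of $\tau$. A broken ray has finitely many reflections between any two levels.
\end{lem}

\begin{proof}
The fields $H_p/H_p\tau$ and $H_{p_0}/H_{p_0}\tau$ descend to the spaces of lightlike directions, which are compact over each $\tau^{-1}([a,b])$. So the only possible obstruction is an infinite sequence of reflections whose levels tend to some $T\in\mR$. After rescaling, a subsequence converges to some $\rho\in\cH\cup\cG$ with $\tau(\rho)=T$. If $\rho\in\cH$, then by transversality $\tau$ changes by at least a fixed amount along any chord with an end near $\rho$. If $\rho\in\cG$, then by Lemma \ref{lem:glide} the rays that reflect near $\rho$ cross the level $T$ after finitely many reflections. Both cases are contradictory.
\end{proof}

\section{DN Map on Wave Packets}\label{sec:packets}

\subsection{Wave packets}
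Put $d=n-1$. All asymptotics in this section are for $h\to0^+$.

\begin{defn}
A \emph{packet} at $\rho=(x,\xi)\in T^*\pM\setminus0$ is a family of functions
\[
f=h^{-d/4}ae^{i\phi/h}.
\]
Here $a\in C_c^\infty(\pM)$ is supported in a chart with coordinates $z$ centered at $x$, and $a(x)\ne0$. The smooth function $\phi$ satisfies $\phi(x)=0$, $d\phi(x)=\xi$, and $\Im\phi\ge c|z|^2$ on $\supp a$.
\end{defn}

The definition does not involve the metric. Note that $\overline f$ is a packet at $-\rho$. We write $f\simeq f'$ if $\|f-f'\|_{L^2}+h\|d(f-f')\|_{L^2}=O(h^{1/2})$. The substitution $z=h^{1/2}y$ gives
\begin{equation}\label{eq:gauss}
\bigl\|h^{-d/4}|z|^ke^{-c|z|^2/h}\bigr\|_{L^2(\mR^d)}=O(h^{k/2}).
\end{equation}
The same substitution and Taylor's formula give three properties of packets.
\begin{enumerate}
\item[(P1)] $f$ and its derivatives are exponentially small away from $x$, and $|f|^2dS$ converges to a positive multiple of the point mass at $x$.
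\item[(P2)] Two packets with the same $a(x)$ and the same 2-jet of $\phi$ at $x$ satisfy $f\simeq f'$.
\item[(P3)] In any chart, $f(z+hy)=e^{i\xi\cdot y}f(z)+O(h^{1/2})$ in $L^2$, for each fixed $y\in\mR^d$.
\end{enumerate}
For (P2), note that $|e^{i\phi/h}-e^{i\phi'/h}|\le Ch^{-1}|z|^3e^{-c|z|^2/h}$ near $x$ when the phases $\phi$ and $\phi'$ have the same 2-jet.

\subsection{Beam along one chord}
The construction is the first step of the usual one \cite{Ra,KKL}.

\begin{lem}\label{lem:beam}
Let $f$ be a packet at a future-pointing $\rho\in\cH$. Let $\gamma$ be the chord from $\rho$ to $L\rho$, and put $\alpha=\int_\gamma A$. There are a packet $f_1$ at $L\rho$, independent of $A$ and $q$, and smooth functions $u=u_h$ supported in a fixed compact set, such that
\begin{equation}\label{eq:beam}
\begin{gathered}
\|Pu\|_{L^2(M)}=O(h^{-1/2}),\qquad u|_{\pM}\simeq f+e^{i\alpha}f_1,\\
h\partial_\nu u=-i|\rho|f+i|L\rho|e^{i\alpha}f_1+O(h^{1/2})\quad\text{in }L^2(\pM).
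\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq:flux}
|L\rho|\,\|f_1\|_{L^2}^2=|\rho|\,\|f\|_{L^2}^2+O(h^{1/2}).
\end{equation}
If the geodesic never returns to $\pM$, then for each $T$ there is a family $u$ satisfying \eqref{eq:beam} on $M_T$ and $\Sigma_T$, with the terms containing $f_1$ omitted.
\end{lem}

\begin{proof}
\emph{Coordinates.} The chord $\gamma:[0,\ell]\to M$ is embedded, since $\tau$ increases along it. Extend $\dot\gamma$ to a vector field and flow from the boundary points $z$ near $\gamma(0)$. By transversality the return time to $\pM$ is smooth in $z$, and we rescale it to be $\ell$. This gives coordinates $(s,z)$ on a tube in which $\gamma(s)=(s,0)$ and $\pM=\{s=0\}\cup\{s=\ell\}$. If there is no return, we instead end the tube in $\{\tau>T\}$, which is possible by Lemma \ref{lem:tame}.

Let $(\zeta_s,\zeta_z)$ be the dual variables. Since $\dot\gamma$ is null, $\dot\gamma^\flat=\xi(s)\cdot dz$ has no $ds$ component. Along this curve Hamilton's equations read $\partial_{\zeta_s}p=1$, $\partial_{\zeta_z}p=0$ and $\dot\xi=-\partial_zp$.

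\emph{Phase.} Let $\Phi=\xi(s)\cdot z+\frac12z\cdot Q(s)z$, with $Q$ symmetric and $Q(0)=\partial_z^2\phi(0)$. Expand $p(d\Phi)$ in $z$. The constant term vanishes because $\gamma$ is null, and the linear term vanishes by Hamilton's equations. What remains is
\[
p(d\Phi)=\tfrac12z\cdot\bigl(\dot Q+D_0+D_1Q+QD_1^T+QD_2Q\bigr)z+O(|z|^3).
\]
Here the real matrices $D_j(s)$, with $D_0$ and $D_2$ symmetric, are defined by writing the Hessian of $p$ on the vector $(0,z;\dot\xi\cdot z,\eta)$ as $z\cdot D_0z+2z\cdot D_1\eta+\eta\cdot D_2\eta$. Solve the linear system
\[
\dot Y=D_1^TY+D_2Z,\qquad\dot Z=-D_0Y-D_1Z,\qquad Y(0)=I,\quad Z(0)=Q(0).
\]
The matrix $Y^*Z-Z^*Y$ has derivative zero, so it equals $2i\Im Q(0)$. Since $\Im Q(0)>0$, the matrix $Y$ is invertible on $[0,\ell]$. Then $Q=ZY^{-1}$ makes the bracket above vanish. It is symmetric, because $Q^T$ solves the same initial value problem. Also $Y^*(\Im Q)Y=\Im Q(0)$. Hence $p(d\Phi)=O(|z|^3)$ and $\Im\Phi\ge c|z|^2$.

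\emph{Amplitude.} Let $\chi(z)$ be a cutoff with small support, equal to $1$ near $0$. Put
\[
u=h^{-d/4}be^{i\Phi/h},\qquad b=\chi(z)\,a(0)\exp\int_0^s\Bigl(iA(\dot\gamma)-\tfrac12(\Box_g\Phi)\circ\gamma\Bigr)ds' .
\]
We have
\[
e^{-i\Phi/h}P(be^{i\Phi/h})=-2h^{-2}p(d\Phi)\,b+ih^{-1}\bigl[2(db-ibA)(\nabla\Phi)+b\,\Box_g\Phi\bigr]+Pb .
\]
On $\gamma$ we have $\nabla\Phi=\dot\gamma$, so the square bracket vanishes there. The right side is thus $O(h^{-2}|z|^3+h^{-1}|z|+1)$, and \eqref{eq:gauss} gives the bound on $Pu$.

Define $f_1=e^{-i\alpha}u|_{s=\ell}$. This is a packet at $L\rho$, and it does not depend on $A$ or $q$. By (P2), $u|_{s=0}\simeq f$. At the two ends of $\gamma$, the derivative $\partial_\nu\Phi=g(\dot\gamma,\nu)$ equals $-|\rho|$ and $|L\rho|$ respectively. This proves \eqref{eq:beam}.

\emph{Flux.} To prove \eqref{eq:flux} we may take $A=0$ and $q=0$. Since $\|u\|_{L^2(M)}=O(1)$, Green's formula gives
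\[
\Im\int_{\pM}\overline u\,h\partial_\nu u\,dS=h\Im\int_M\overline u\,\Box_gu\,dV_g=O(h^{1/2}).
\]
Now insert \eqref{eq:beam} on the left.
\end{proof}

\subsection{Response to a packet}

\begin{prop}\label{prop:response}
Let $f$ be a packet at $\rho$, supported in $U$, and let $K\subset V$ be compact.
\begin{enumerate}
\item If $\rho\in\cE$, then $h\Lambda f\to0$ in $L^2(K)$.
\item If $\rho\in\cH$, let $\alpha_k$ be the integral of $A$ along the broken ray from $\rho$ to $L^k\rho$. There are packets $F_k$ at $L^k\rho$, independent of $K$, such that in $L^2(K)$,
\begin{equation}\label{eq:response}
h\Lambda f=\sum_ke^{i\alpha_k}F_k+o(1),\qquad h\Lambda\overline f=\sum_ke^{i\alpha_k}\overline{F_k}+o(1).
\end{equation}
The sums run over the finitely many $k\ge1$ for which $L^k\rho$ lies over $K$. Moreover,
\begin{equation}\label{eq:norm}
\|F_k\|_{L^2}^2=4|\rho|\,|L^k\rho|\,\|f\|_{L^2}^2+o(1).
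\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Choose $T$ larger than $\tau$ on $K\cup\supp f$. Suppose that $v$ is supported in a fixed compact set, that $\|Pv\|_{L^2(M_T)}=O(h^{-1/2})$, and that $v\simeq f$ on $\Sigma_T$. Applying Lemma \ref{lem:energy} to the difference between $v$ and the exact solution, we get
\begin{equation}\label{eq:compare}
h\Lambda f=h\partial_\nu v+O(h^{1/2})\quad\text{in }L^2(K).
\end{equation}

(1) By (P2) we may shrink $\supp a$ when constructing $v$. Then $b=(2p_0(d\phi))^{1/2}$ is smooth near $\supp a$, with $\Re b\ge c$. Put $v=\chi(r)e^{-rb/h}f$, where $\chi$ is a cutoff equal to $1$ near $r=0$. Its phase $\Phi=\phi+irb$ satisfies $p(d\Phi)=O(r)$. Hence
\[
|Pv|\le C(h^{-2}r+h^{-1})\,h^{-d/4}e^{-c(|z|^2+r)/h},
\]
which is $O(h^{-1/2})$ in $L^2$. Since $v$ vanishes near $K$, \eqref{eq:compare} gives the claim.

(2) The statement is symmetric in $f$ and $\overline f$, so we may assume that $\rho$ is future-pointing. Put $f_0=f$ and $\alpha_0=0$. Applying Lemma \ref{lem:beam} to $f_k$ gives, inductively, a beam $u_k$ and a packet $f_{k+1}$ at $L^{k+1}\rho$. By Lemma \ref{lem:tame} there is a last index $m$ with $\tau(L^m\rho)\le T$. Let
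\[
v=\sum_{k=0}^m(-1)^ke^{i\alpha_k}u_k .
\]
The boundary values telescope, and $f_{m+1}$ is either absent or exponentially small on $\Sigma_T$. So $v\simeq f$ on $\Sigma_T$. The normal derivatives add at each reflection. Hence \eqref{eq:compare} and (P1) give the first formula in \eqref{eq:response}, with
\[
F_k=2i(-1)^{k-1}|L^k\rho|\,f_k .
\]
Iterating \eqref{eq:flux} gives \eqref{eq:norm}. The second formula in \eqref{eq:response} follows from the first, because $F_k$ does not depend on $(A,q)$ and
\[
\Lambda^{U,V}_{g,A,q}\overline f=\overline{\Lambda^{U,V}_{g,-A,\overline q}\,f}.\qedhere
\]
\end{proof}

\section{Ray Relation and Conformal Class}\label{sec:relation}

Define two subsets of $(T^*U\setminus0)\times(T^*V\setminus0)$ by
\begin{align*}
\cR&=\{(\rho,\sigma):\ \rho\in\cH,\ \sigma=L^k\rho\text{ for some }k\ge1\},\\
\Rg&=\{(\rho,\sigma):\ \rho\in\cG,\ \sigma\text{ lies on the forward gliding ray of }\rho\}.
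\end{align*}
The domain and the range of $\cR$ are open. For a pair in either set, let $\alpha(\rho,\sigma)$ be the integral of $A$ along the ray from $\rho$ to $\sigma$. Fix any smooth positive density $d\mu$ on $\pM$, write $dS=w\,d\mu$, and put
\[
\beta(\rho,\sigma)=|\rho|\,|\sigma|\,\frac{w(\rho)}{w(\sigma)}\qquad\text{for }(\rho,\sigma)\in\cR .
\]
The next proposition extracts everything that we shall use from the DN map.

\begin{prop}\label{prop:data}
The set $\cR$, and the functions $e^{2i\alpha}$ and $\beta$ on it, can be constructed from $\Lambda$.
\end{prop}

\begin{proof}
For each $\rho\in T^*U\setminus0$ choose a packet $f_\rho$ at $\rho$, supported in $U$. Let $D$ be the set of $\rho$ for which $h\Lambda f_\rho$ does not tend to $0$ in $L^2_{loc}(V)$. By Proposition \ref{prop:response},
\[
\dom\cR\subset D\subset\dom\cR\cup\cG .
\]
The set $\dom\cR$ is open, and every point of $\cG$ is a limit of points of $\cE$. So $\dom\cR$ is the interior of $D$.

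Fix $\rho\in\dom\cR$ and put $f=f_\rho$. The covectors $\sigma$ with $(\rho,\sigma)\in\cR$ have distinct base points, since $\tau$ increases along the ray. By \eqref{eq:response} and (P1), these points are the atoms of the limit of $|h\Lambda f|^2d\mu$ on $V$. Let $\chi$ be a real cutoff in a chart of $V$, equal to $1$ near one of these points and vanishing near the others. Put $G=h\chi\Lambda f$ and $G'=h\chi\Lambda\overline f$. Then
\[
G=e^{i\alpha}F+o(1),\qquad G'=e^{i\alpha}\overline F+o(1)\qquad\text{in }L^2,
\]
where $F$ is a packet at the corresponding $\sigma$, and $\alpha=\alpha(\rho,\sigma)$. By (P3), the coordinate vector of $\sigma$ is the unique $\eta$ such that $G(\cdot+hy)-e^{i\eta\cdot y}G\to0$ in $L^2$ for all $y\in\mR^d$. Finally, using \eqref{eq:norm} for the second limit,
\[
e^{2i\alpha(\rho,\sigma)}=\lim_{h\to0}\frac{\int GG'\,d\mu}{\int|G|^2d\mu},\qquad
4\beta(\rho,\sigma)=\lim_{h\to0}\frac{\int|G|^2d\mu}{\int|f|^2d\mu}.\qedhere
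\]
\end{proof}

\begin{lem}\label{lem:closure}
Take closures in $(T^*U\setminus0)\times(T^*V\setminus0)$.
\begin{enumerate}
\item Let $(\rho,\sigma)\in\Rg$, and let $\rho_j\in\cH$ tend to $\rho$. Then there are $\sigma_j\to\sigma$ with $(\rho_j,\sigma_j)\in\cR$ for large $j$. The same holds with the two ends interchanged.
\item We have $\Rg=\overline{\cR}\setminus\cR$. If $(\rho_j,\sigma_j)\in\cR$ tends to $(\rho,\sigma)\in\Rg$, then $\alpha(\rho_j,\sigma_j)\to\alpha(\rho,\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:glide}, and it gives $\Rg\subset\overline{\cR}\setminus\cR$. Conversely, let $(\rho_j,\sigma_j)\in\cR$ tend to $(\rho,\sigma)$. Then $\rho\in\cH\cup\cG$. By Lemma \ref{lem:tame} we can follow the ray of $\rho$ up to a level $T>\tau(\sigma)$ at which it does not reflect.

If $\rho\in\cH$, this segment has finitely many reflections, all transversal. Nearby rays have the same number below the level $T$. So $\sigma_j=L^k\rho_j$ along a subsequence, with $k$ fixed, and $(\rho,\sigma)\in\cR$.

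If $\rho\in\cG$, apply Lemma \ref{lem:glide} to this segment. For large $j$ we have $\sigma_j=\rho_j(s_j)$ with $s_j\in I$. Every limit point $s$ of $(s_j)$ satisfies $\rho(s)=\sigma$. There is only one such $s$, and $s>0$ because $U\cap V=\emptyset$. Thus $(\rho,\sigma)\in\Rg$. The integrals of $A$ converge because $s_j\to s$ and the curves converge uniformly together with their velocities.
\end{proof}

\begin{lem}\label{lem:span}
The sets $\tU$ and $\tV$ are open. At a recoverable point $x$, a quadratic form on $T_x^*\pM$ that vanishes on the recoverable directions is a multiple of $\bar g^{-1}$. In particular, these directions span $T^*_x\pM$.
\end{lem}

\begin{proof}
The recoverable directions form an open subset of $\cG$, invariant under nonzero scalars. This gives the first claim. Let $B$ be the quadratic form, written in an orthonormal basis. Then $B(1,\theta)=0$ for all $\theta$ in the unit sphere $S^{n-3}$. For $n=3$ this holds by definition, and for $n>3$ it follows by analytic continuation from an open subset. Separating the odd and even parts in $\theta$ shows that $B$ is a multiple of $\bar g^{-1}$. For the last claim, apply this to the square of a linear form.
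\end{proof}

\begin{prop}\label{prop:conformal}
The recoverable directions, the sets $\tU$ and $\tV$, and the conformal class of $\bar g$ on them can be constructed from $\cR$.
\end{prop}

\begin{proof}
The recoverable directions are the elements of the domain and range of $\Rg=\overline{\cR}\setminus\cR$. They give $\tU$ and $\tV$ by definition. At a recoverable point $x$, they give $\bar g^{-1}$ up to a nonzero factor, by Lemma \ref{lem:span}. By Lemma \ref{lem:closure}(1), the domain or range of $\cR$ contains covectors over $x$. These are timelike, which fixes the sign of the factor. (For $n=3$ the signature alone would not fix it.)
\end{proof}

\section{Recover Lens Relation}\label{sec:lens}

Fix $(\rho_0,\sigma_0)\in\Rg$, and let $x_0$ be the base point of $\rho_0$. We work near $\rho_0$. Only $\cR$ is used, so the same arguments apply near $\sigma_0$ after reversing time and interchanging $U$ and $V$.

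Near $\rho_0$, the known set $\{\rho:(\rho,\sigma_0)\in\Rg\}$ is an arc of the gliding ray $\rho_0(s)$. Its projection is a smooth embedded curve through $x_0$. Choose $t\in C^\infty(\pM)$ with $t(x_0)=0$ and with nonzero derivative along this curve at $x_0$. Let $\varepsilon=\pm1$ be the sign of $\frac{d}{ds}t(\rho_0(s))$ at $s=0$. This sign is not yet known.

\begin{prop}\label{prop:lens}
The maps $L^{\varepsilon}$ and $L^{-\varepsilon}$, on the timelike part of a conic neighborhood of $\rho_0$, can be constructed from $\cR$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:closure}(1), the set $\cH$ coincides with $\dom\cR$ near $\rho_0$, so it is known there. Take $\delta>0$ such that, for $|s|\le\delta$, the ray $\rho_0(s)$ lies over $U$ and $\varepsilon\frac d{ds}t(\rho_0(s))>0$. Let $W\subset U$ be any compact neighborhood of $x_0$ so small that
\[
\tau(\rho_0(-\delta))<\tau<\tau(\rho_0(\delta))\quad\text{on }W .
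\]

Let $\rho\in\cH$ be close to $\rho_0$, and choose $\sigma$ close to $\sigma_0$ with $(\rho,\sigma)\in\cR$. The known set
\[
\{\rho'\text{ over }W:\ (\rho',\sigma)\in\cR\}
\]
consists of all reflections over $W$ of the broken ray through $\rho$. By Lemma \ref{lem:glide} it contains $L^{-1}\rho$, $\rho$ and $L\rho$. By the same lemma and the monotonicity of $\tau$, all its elements occur for $|s|<\delta$, where $\varepsilon t$ strictly increases along the ray. So when the set is ordered by $t$, the successor of $\rho$ is $L^\varepsilon\rho$ and its predecessor is $L^{-\varepsilon}\rho$. Homogeneity extends both maps to a conic neighborhood.
\end{proof}

This is all that Theorem \ref{thm:reconstruction} requires. The sign $\varepsilon$ can also be found, by watching which way the reflections drift as a ray approaches the glancing set.

\begin{prop}\label{prop:orientation}
The sign $\varepsilon$, and hence $L$ itself near $\rho_0$, can be constructed from $\cR$.
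\end{prop}

\begin{proof}
Choose a continuous path $\sigma_\lambda$, $\lambda>0$, in the range of $\cR$, tending to $\sigma_0$ as $\lambda\to0$. This is possible by Lemma \ref{lem:closure}(1). Consider the values of $t$ at the covectors $\rho'$ over $W$ with $(\rho',\sigma_\lambda)\in\cR$. By Lemma \ref{lem:glide}, for small $\lambda$ there are two consecutive values $t_-\le0<t_+$, and they are attained at consecutive reflections $L^{-k}\sigma_\lambda$ and $L^{-k-1}\sigma_\lambda$, in some order.

Interpolate $j\mapsto t(L^{-j}\sigma_\lambda)$ linearly between integers. Over the part of the ray near $x_0$, this function is strictly monotone and depends continuously on $\lambda$. So its zero $\kappa(\lambda)\in[k,k+1]$ is continuous in $\lambda$. The gaps between reflections tend to $0$, so $\kappa(\lambda)\to+\infty$ as $\lambda\to0$. The value $t_+$ is attained at $j=k$ if $\varepsilon=1$, and at $j=k+1$ if $\varepsilon=-1$. In both cases
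\[
\frac{t_-}{t_+-t_-}\equiv\varepsilon\kappa(\lambda)\pmod 1 .
\]
The left side is therefore a known continuous path in $\mR/\mathbb Z$, and any lift of it to $\mR$ tends to $\varepsilon\cdot\infty$.
\end{proof}

\section{Recover 1-Form}\label{sec:form}

\begin{prop}\label{prop:form}
The restriction $A|_{T\pM}$ on $\tU\cup\tV$ can be constructed from $\cR$ and the function $e^{2i\alpha}$ on $\cR$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:closure}(2), taking limits gives $e^{2i\alpha}$ on $\Rg$. Let $(\rho_0,\sigma_0)\in\Rg$, with $\rho_0$ over $x\in\tU$. Choose any regular parametrization $\rho(t)$ of the arc $\{\rho:(\rho,\sigma_0)\in\Rg\}$ near $\rho_0=\rho(0)$, and let $x(t)$ be its projection. Then
\[
e^{-2i\alpha(\rho_0,\sigma_0)}\,\frac d{dt}\Big|_{t=0}e^{2i\alpha(\rho(t),\sigma_0)}=-2iA(\dot x(0)).
\]
The known vector $\dot x(0)$ is a nonzero multiple of $\rho_0^\sharp$. By Lemma \ref{lem:span}, such vectors span $T_x\pM$. For a point of $\tV$, move the other end of the ray instead.
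\end{proof}

\section{Determine Conformal Factor and Jet}\label{sec:factor}

Suppose that $(g_1,A_1,q_1)$ and $(g_2,A_2,q_2)$ have the same restricted DN map. By Propositions \ref{prop:data} and \ref{prop:conformal}, they share $\cR$, $\beta$, the recoverable directions, and the open set $\Omega=\tU\cup\tV$. Define
\[
\varphi_0=\frac2{n-1}\log\frac{w_1}{w_2}\in C^\infty(\pM).
\]
The boundary metrics are conformal on $\Omega$, so $\bar g_1=e^{\varphi_0}\bar g_2$ there.

\begin{prop}\label{prop:factor}
The function $\varphi_0$ is locally constant on $\Omega$. If $(\rho,\sigma)\in\cR\cup\Rg$ lies over $\tU\times\tV$, then $(n-2)\varphi_0(\rho)=n\varphi_0(\sigma)$.
\end{prop}

\begin{proof}
For timelike covectors over $\Omega$,
\begin{equation}\label{eq:scaling}
w_1|\rho|_1=e^{(n-2)\varphi_0/2}\,w_2|\rho|_2,\qquad\frac{|\sigma|_1}{w_1}=e^{-n\varphi_0/2}\,\frac{|\sigma|_2}{w_2}.
\end{equation}
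Since $\beta$ is the same for both metrics, the stated identity holds on $\cR$. It extends to $\Rg$ by continuity.

Let $\rho_0$ be a recoverable direction over $\tU$. For $\rho\in\cH$ close to $\rho_0$, both $\rho$ and $\rho'=L_1\rho$ lie over $\tU$, and both are related by $\cR$ to some $\sigma$. The quotient
\[
\frac{\beta(\rho,\sigma)}{\beta(\rho',\sigma)}=\frac{w(\rho)|\rho|}{w(\rho')|\rho'|}
\]
is the same for both metrics, whether or not $\sigma$ lies over $\tV$. By \eqref{eq:scaling} and $n>2$, the function $\varphi_0$ takes equal values at the two ends of the chord from $\rho$ to $\rho'$. Let $\rho\to\rho_0$. Rolle's theorem and Lemma \ref{lem:glide} give $d\varphi_0(\rho_0^\sharp)=0$. Hence $d\varphi_0=0$ on $\tU$ by Lemma \ref{lem:span}. On $\tV$, use $\beta(\rho,\sigma)/\beta(\rho,L_1\sigma)$ in the same way.
\end{proof}

For the jet we follow the causality argument of \cite[Section 4]{St}, but we fix the gauge one order at a time. We use the following fact \cite[Proposition 10.46 and Lemma 14.2]{ON}. If two points of a convex normal neighborhood are joined in it by a causal curve that is timelike somewhere, then the unique geodesic joining them in it is timelike.

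\begin{prop}\label{prop:jet}
There are $\varphi\in C^\infty(M)$ with $\varphi|_{\pM}=\varphi_0$ and a local diffeomorphism $\psi$ near $\pM$, fixing $\pM$ pointwise, such that $g_1-e^\varphi\psi^*g_2$ vanishes to infinite order on $\Omega$.
\end{prop}

\begin{proof}
Consider metrics $\hat g=e^\varphi\psi^*g_2$, with $\varphi|_{\pM}=\varphi_0$ and $\psi$ fixing $\pM$ pointwise. Let $r$ be the boundary normal coordinate of $g_1$. Extending $\varphi_0$ arbitrarily, and then matching boundary normal coordinates, we obtain such a metric with $g_1-\hat g=O(r)$ near $\Omega$. Suppose inductively that $g_1-\hat g=O(r^m)$ near $\Omega$, with $m\ge1$. Let $S$ be the coefficient of $r^m$ in the Taylor series of $g_1-\hat g$. It is a smooth symmetric form on $TM|_{\pM}$.

Let $v=\rho_0^\sharp$ for a recoverable direction $\rho_0$ over $x_0\in\Omega$. We claim that $S(v,v)=0$. By Proposition \ref{prop:lens}, for $\rho\in\cH$ close to $\rho_0$ we have $L_1\rho=L_2^{\pm1}\rho$. Conformal changes preserve unparametrized null geodesics. So the base points of $\rho$ and $L_1\rho$ are joined both by a $g_1$-chord and by a $\hat g$-chord. By Lemma \ref{lem:glide}, as $\rho\to\rho_0$ both chords shrink to $x_0$, and their tangent lines tend to $\mR v$. If $S(v,v)<0$, the $\hat g$-chord is eventually $g_1$-timelike except at its ends. Extend $g_1$ across $\pM$ and apply the fact above near $x_0$. It says that the $g_1$-chord is timelike, which is false. The case $S(v,v)>0$ is excluded by exchanging the two metrics. This proves the claim.

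By Lemma \ref{lem:span}, the restriction of $S$ to $T\pM$ is a multiple of $\bar g_1$ over $\Omega$. On all of $\pM$ we can write uniquely
\[
S=b\,g_1+(m+1)(dr\otimes X^\flat+X^\flat\otimes dr)+S_0,
\]
where $b$ is a smooth function, $X$ is a smooth section of $TM|_{\pM}$, and $S_0$ is tangential and trace-free. We have shown that $S_0=0$ on $\Omega$. Extend $b$ and $X$ to $M$, and let $\Psi$ be the time-one flow of $r^{m+1}X$ near $\pM$. Then near $\Omega$,
\[
e^{br^m}\Psi^*\hat g=\hat g+r^mS+O(r^{m+1})=g_1+O(r^{m+1}).
\]
This completes the induction step. The step changes $\varphi$ by $O(r^m)$ and $\psi$ by $O(r^{m+1})$. So their Taylor series along $\pM$ stabilize, and Borel's lemma gives smooth $\varphi$ and $\psi$ with the limiting series.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:reconstruction}]
Proposition \ref{prop:data} constructs $\cR$ and $e^{2i\alpha}$ from the DN map. Parts (1) and (2) then follow from Proposition \ref{prop:conformal}, part (3) from Proposition \ref{prop:lens}, and part (4) from Proposition \ref{prop:form}.
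\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:determination}]
The recoverable sets and the conformal classes on them agree by Theorem \ref{thm:reconstruction}. Proposition \ref{prop:factor} gives the statements about $\varphi_0$, with $c=(n-2)\varphi_0|_{W_1}$. Proposition \ref{prop:jet} gives the statement about jets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
The sets $\tU_0$ and $\tV_0$ are the projections to $\pM$ of the domain and range of $\cR$. Suppose that $\bar g$ is known on $\tU_0$, and let $y\in\tV_0$. From $\beta$ we obtain $|\sigma|^2/w(y)^2$ for all $\sigma$ in a nonempty open subset of $T^*_y\pM$. This determines the quadratic form $w^{-2}\bar g^{-1}$ at $y$, and hence the conformal class of $\bar g$ at $y$. Replacing $\bar g$ by $\lambda\bar g$ multiplies this form by $\lambda^{-n}$, so the scale is determined too.

If $\bar g$ is known on $\tV_0$, we obtain $w^2\bar g^{-1}$ on $\tU_0$ in the same way. This form scales by $\lambda^{n-2}$, so it determines $\bar g$ because $n\ge3$. Finally, if $(\rho,\sigma)\in\cR$, then $\rho$ and $\sigma$ are both future-pointing or both past-pointing. This transfers the time orientation in either direction.
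\end{proof}

\begin{thebibliography}{99}

\bibitem{AFO} S.~Alexakis, A.~Feizmohammadi, and L.~Oksanen. Lorentzian Calder\'on problem under curvature bounds. \emph{Invent. Math.}, 229:87--138, 2022.

\bibitem{BZ} G.~Bao and H.~Zhang. Sensitivity analysis of an inverse problem for the wave equation with caustics. \emph{J. Amer. Math. Soc.}, 27:953--981, 2014.

\bibitem{EUW} A.~Enciso, G.~Uhlmann, and M.~Wrochna. Reconstruction of a Lorentzian manifold from its Dirichlet-to-Neumann map. arXiv:2303.08430.

\bibitem{Es} G.~Eskin. Inverse problems for hyperbolic equations. arXiv:1407.5233.

\bibitem{HU} P.~Hintz and G.~Uhlmann. Reconstruction of Lorentzian manifolds from boundary light observation sets. arXiv:1705.01215.

\bibitem{HUZ} P.~Hintz, G.~Uhlmann, and J.~Zhai. The Dirichlet-to-Neumann map for a semilinear wave equation on Lorentzian manifolds. arXiv:2103.08110.

\bibitem{Ho} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Classics in Mathematics. Springer, Berlin, 2007.

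\bibitem{KKL} A.~Katchalov, Y.~Kurylev, and M.~Lassas. \emph{Inverse Boundary Spectral Problems}. Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{KKLO} Y.~Kian, Y.~Kurylev, M.~Lassas, and L.~Oksanen. Hyperbolic inverse problem with data on disjoint sets. arXiv:1602.03626.

\bibitem{LLT} I.~Lasiecka, J.-L. Lions, and R.~Triggiani. Nonhomogeneous boundary value problems for second order hyperbolic operators. \emph{J. Math. Pures Appl.}, 65:149--192, 1986.

\bibitem{LO} M.~Lassas and L.~Oksanen. Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets. \emph{Duke Math. J.}, 163:1071--1103, 2014.

\bibitem{LSU} M.~Lassas, V.~Sharafutdinov, and G.~Uhlmann. Semiglobal boundary rigidity for Riemannian metrics. \emph{Math. Ann.}, 325:767--793, 2003.

\bibitem{ORS} L.~Oksanen, Rakesh, and M.~Salo. Semiglobal uniqueness for the Lorentzian Calder\'on problem. arXiv:2608.13116.

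\bibitem{OS} L.~Oksanen and M.~Sarkkinen. Counterexamples to the Lorentzian Calder\'on problem. arXiv:2604.20320.

\bibitem{ON} B.~O'Neill. \emph{Semi-Riemannian Geometry with Applications to Relativity}. Academic Press, New York, 1983.

\bibitem{Ra} J.~Ralston. Gaussian beams and the propagation of singularities. In \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, pages 206--248. Math. Assoc. America, 1982.

\bibitem{St} P.~Stefanov. Boundary determination and local rigidity of analytic metrics in the Lorentzian scattering rigidity problem. arXiv:2404.15541.

\bibitem{SUV} P.~Stefanov, G.~Uhlmann, and A.~Vasy. On the stable recovery of a metric from the hyperbolic DN map with incomplete data. arXiv:1505.02853.

\bibitem{SY} P.~Stefanov and Y.~Yang. The inverse problem for the Dirichlet-to-Neumann map on Lorentzian manifolds. \emph{Anal. PDE}, 11:1381--1414, 2018.

\bibitem{YZ} Y.~Yi and Y.~Zhang. The Dirichlet-to-Neumann map for Lorentzian Calder\'on problems with data on disjoint sets. arXiv:2505.13676.

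\end{thebibliography}

\end{document}
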